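\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs,tabularx}
\usepackage{float}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=(\roman*),leftmargin=2em,itemsep=0.3em,topsep=0.4em}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\U}{\mathcal U}
\newcommand{\val}{\operatorname{val}}
\newcommand{\lval}{\underline{\operatorname{val}}}
\newcommand{\uval}{\overline{\operatorname{val}}}
\newcommand{\diag}{\operatorname{diag}}

\title{Value-of-Information Functions\\ with Correlated Signals}
\author{Claude}
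\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A zero-sum game assigns a value to each information structure under which it might be played. Which functions of the information structure arise in this way? Answers are known when only one player is informed, when information is public, and when the players' information is independent. De Meyer, Lehrer, and Rosenberg (2010) left the dependent case open. We settle it for finite state and signal spaces. A function is the value of a game if and only if it is monotone under garbling and concave--convex under reweighting of the two players' signals. No continuity is required, and the least possible bound on payoffs is the function's Lipschitz constant. We also answer the question of Lehrer and Rosenberg (2006) when both players have private partitions. There, monotonicity and additivity over common-knowledge events are insufficient, and the complete restrictions are monotonicity and Bondareva--Shapley balancedness for each player. Finally, we identify the value functions of finite games. A Lipschitz value function on all information structures comes from one $m\times n$ game exactly when, in each structure separately, player~1's information can be compressed to $m$ signals, and player~2's to $n$ signals, without changing the value.
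\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

The consequences of information are often easier to see than the conflict in which it is used. An analyst may know how much a tax authority gains from a new reporting requirement without knowing every method of evasion. She may know what a trader earns from a better data feed without knowing which orders the trader can place. A modeler is in a similar position when he writes down a reduced-form payoff from information and leaves the underlying game unspecified. Each needs to know whether some game could have produced the numbers.

We study this question for two-player zero-sum games. An information structure is a joint distribution of a state and two private signals. Player~1 maximizes, player~2 minimizes, and payoffs depend on the state and the actions. Holding the game fixed while the information structure varies gives a \emph{value-of-information function}, or value function for short. The problem is to describe all such functions.

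\citet{LR2006} posed this problem and solved it for public and for one-sided information. \citet{DLR2010} solved it when the state has two independent components and each player learns about one of them. They left open the case of dependent components, observing that neither the appropriate notion of monotonicity nor their duality method was understood there. The difficulty is that a correlated signal carries news about the opponent's signal. A player's information can then no longer be described separately from the opponent's.

Two operations remain meaningful under any correlation. A \emph{garbling} adds noise to one player's signal. A \emph{splitting} draws a random message from one player's signal and decomposes the information structure according to that message. Garbling her own signal cannot help a player. Nor can it help her to have the message announced. Our first result is that these two observations exhaust the theory:
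\begin{equation*}
V\text{ is a value function}\quad\Longleftrightarrow\quad
V\text{ is monotone and concave--convex.}
\tag{R}
\end{equation*}
The equivalence holds on every class of structures that is closed under the two operations. Examples are the model with dependent components, the model with conditionally independent signals about a common state, and the class of all structures.

The proof builds a game in which each player names an information structure and a signal in it. Concavity attaches a price to every signal of player~1, and convexity attaches a price to every signal of player~2. These prices become the interim payoffs. Once they are fixed, the payoff matrix can be filled in one block at a time, with a block for each pair of named structures. Each block solves a finite system of linear inequalities. That system could fail only if the two structures had a common degradation on which their prices disagreed in the wrong direction, and the axioms exclude this.

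Our second result concerns partitions of a state space with a fixed prior. This class is closed under neither operation, so it needs its own axioms. A three-state example shows that the obvious candidates are too weak. Suppose that the value is zero when player~2 knows the state and one under every coarser partition, whatever player~1 knows. This function is monotone, and it is additive across common-knowledge events. Yet no game generates it. A fully informed player~1 who faces an uninformed opponent could name one of the two false states at random. That leaves player~2 confused between each pair of states with half weight, which is worth $3/2$ to player~1. Keeping silent must be worth at least as much. The inequality just used is a balancedness condition from cooperative game theory. We show that monotonicity and conditions of this kind characterize value functions on pairs of partitions.

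The game behind (R) generally has infinitely many actions. Our last results determine when finitely many are enough. In an $m\times n$ game, player~1 never needs more than $m$ signals, because she can be told which action to take. This is a statement about one structure at a time. We show that it nevertheless forces a single finite game to work for all structures. An approximate version describes the uniform limits of finite games.

Table~\ref{tab:overview} collects the characterizations.
\begin{table}[H]
\centering
\caption{Restrictions on the value of information}
\label{tab:overview}
\small
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}p{0.27\textwidth}p{0.17\textwidth}X@{}}
\toprule
Information structures & Games & Necessary and sufficient conditions\\
\midrule
Closed under garbling and splitting & Arbitrary & Monotone and concave--convex (Theorem~\ref{thm:main})\\
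Any finite list & Finite & Monotone across tagged mixtures (Theorem~\ref{thm:data})\\
Pairs of partitions & Finite & Monotone and balanced (Theorem~\ref{thm:partitions})\\
All & $m\times n$ & Monotone, affine, Lipschitz, and $(m,n)$ signals suffice (Theorem~\ref{thm:finite})\\
\bottomrule
\end{tabularx}
\end{table}

\paragraph{Relation to the Literature.}
The axiomatic approach begins with \citet{GL1991}, who characterize the value of a partition to a single decision maker and connect it to cooperative games. Their connection reappears in Section~\ref{sec:partitions}, where each player is balanced over the events that he or she can recognize. \citet{AL2008} treat stochastic signals for one decision maker. For zero-sum games, \citet{LR2006} cover symmetric and one-sided information, \citet{Shmaya2006} studies stochastic one-sided information, and \citet{LR2010} study one-sided information in repeated games. The closest paper is \citet{DLR2010}, which characterizes value functions under independence by Blackwell monotonicity and concavity. Theorem~\ref{thm:main} removes independence by a different construction. We consider only finite signal sets and one-shot play.

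The necessity of our two main axioms is classical. Monotonicity extends the easy half of \citet{Blackwell1953}. Concavity with respect to one player's types in the dependent case appears in \citet{MZ1971}, and the reading of supergradients as interim payoffs comes from the theory of repeated games \citep{AM1995}. Using reports as actions is the idea of the revelation principle \citep{Myerson1979}.

A related literature asks when one information structure is better than another in every zero-sum game. \citet{GM2001} and \citet{Peski2008} answer in terms of a common garbling. \citet{GPR2022} compute the largest difference in value between two correlated structures, exploiting the fact that a garbling can be read as a strategy. Their game may vary with the pair being compared. We need one game that takes prescribed values on a whole class. Theorem~\ref{thm:data} is the part of this paper nearest to their formula.

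Section~\ref{sec:finite} uses a uniformization lemma from \citet{Wang2026}, together with that paper's technique of combining it with tagged mixtures and direct sums. There the technique compares sets of experiments for a single decision maker.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:correlated} proves the representation theorem. Section~\ref{sec:partitions} treats partitions, and Section~\ref{sec:finite} treats finite games. Section~\ref{sec:conclusion} offers closing remarks. Three proofs are deferred to the appendix.

\section{The Model}
\label{sec:model}

\noindent\textbf{Structures, games, and values.}
Fix a finite set $K$ of states. An \emph{array} is a function $u:K\times C\times D\to\R_+$, where $C=C_u$ and $D=D_u$ are nonempty finite sets of signals for players~1 and~2. Signals may be thought of as integers, and we relabel them without comment. We write $\|\cdot\|$ for the $\ell_1$ norm. An \emph{information structure} is an array with $\|u\|=1$.

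A \emph{game} is a function $g:K\times I\times J\to\R$, where $I$ and $J$ are nonempty action sets. It is \emph{finite} if both sets are finite. It has \emph{bound} $M\in[0,\infty]$ if $|g|\leq M$, so that the bound $M=\infty$ imposes no restriction. We use the convention $\infty\cdot0=0$.

A strategy $\sigma$ of player~1 assigns a finitely supported lottery over $I$ to each of her signals. A strategy $\tau$ of player~2 is defined in the same way. The payoff is the finite sum
\[
\gamma_u(\sigma,\tau)=\sum_{k,c,d,i,j}u(k,c,d)\,\sigma(i\mid c)\,\tau(j\mid d)\,g(k,i,j).
\]
The lower and upper values are
\[
\lval(u,g)=\sup_\sigma\inf_\tau\gamma_u(\sigma,\tau),
\qquad
\uval(u,g)=\inf_\tau\sup_\sigma\gamma_u(\sigma,\tau).
\]
When they agree, as they do in every finite game, we write $\val(u,g)$.

A \emph{domain} is a nonempty set $\U$ of information structures. A game $g$ \emph{represents} $V:\U\to\R$ if $\val(u,g)$ exists and equals $V(u)$ for all $u\in\U$. In that case $V$ is a \emph{value function}. The \emph{cone} of $\U$ consists of the positive multiples of its members and all zero arrays. We always extend $V$ to the cone by $V(tu)=tV(u)$ and $V(0)=0$. Values scale in the same way, so this convention only saves us from normalizing.

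\subsection{Garblings, Splittings, and Tagged Mixtures}

For nonnegative matrices $x\in\R_+^{C\times C'}$ and $y\in\R_+^{D\times D'}$, define
\[
(x\cdot u)(k,c',d)=\sum_c u(k,c,d)\,x(c,c'),
\qquad
(u\cdot y)(k,c,d')=\sum_d u(k,c,d)\,y(d,d').
\]
Thus a matrix on the left acts on player~1's signal, and a matrix on the right acts on player~2's. A \emph{garbling} is such a matrix whose rows sum to one.

Let $a_1,\ldots,a_r\in\R_+^C$ sum to the vector $\one$ of ones. The arrays $u_i=\diag(a_i)\cdot u$ form a \emph{splitting of $u$ for player~1}. If message $i$ is drawn with probability $a_i(c)$ after signal $c$, then $u_i$ is the probability of that message times the conditional structure given the message. Splittings for player~2 are defined with the arrays $u\cdot\diag(b_i)$.

Given arrays $u_1,\ldots,u_r$, their \emph{tagged sum} $\bigoplus_i u_i$ puts mass $u_i(k,c,d)$ on the state $k$ and the signals $(i,c)$ and $(i,d)$. It puts no mass on signals with different tags. A tagged sum $\bigoplus_i\xi_iu_i$ of information structures, with probability weights $\xi_i$, is a \emph{tagged mixture}. It describes a public lottery over the structures.

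\subsection{Elementary Properties of the Value}

Given finite games $g_1,\ldots,g_r$ and probability weights $\theta_1,\ldots,\theta_r$, the \emph{direct sum} $\bigoplus_i\theta_ig_i$ is the game in which each player chooses an action in every $g_i$ and the payoffs are averaged with weights $\theta_i$. The following facts are standard. Appendix~\ref{app:elementary} verifies them in the present generality.

\begin{lemma}[Properties of the value]
\label{lem:elementary}
Fix a game $g$, and write $\lval(u)$ for $\lval(u,g)$.
\begin{enumerate}
\item For garblings $x$ and $y$, $\lval(x\cdot u)\leq\lval(u)\leq\lval(u\cdot y)$.
\item If $(u_i)$ is a splitting of $u$ for player~1 and each $\lval(u_i)$ is finite, then $\lval(u)\geq\sum_i\lval(u_i)$. Upper values satisfy the reverse inequality for splittings for player~2.
\item If each $\lval(u_i)$ is finite, then $\lval(\bigoplus_iu_i)=\sum_i\lval(u_i)$.
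\item If $g$ has bound $M<\infty$ and $u,u'$ have the same signal sets, then $|\lval(u)-\lval(u')|\leq M\|u-u'\|$.
\item For finite games, $\val(u,\bigoplus_i\theta_ig_i)=\sum_i\theta_i\val(u,g_i)$.
\end{enumerate}
\end{lemma}

We also need a theorem of the alternative that keeps track of the payoff bound.

\begin{lemma}[Bounded solutions of linear inequalities]
\label{lem:farkas}
Let $Z$ be finite, $w_1,\ldots,w_r\in\R^Z$, $b_1,\ldots,b_r\in\R$, and $M\in[0,\infty]$. Suppose that
\[
\sum_i\lambda_ib_i\leq M\Bigl\|\sum_i\lambda_iw_i\Bigr\|
\quad\text{for every }\lambda\in\R_+^r.
\]
Then some $h\in\R^Z$ with $|h|\leq M$ satisfies $\langle h,w_i\rangle\geq b_i$ for all $i$.
\end{lemma}

\begin{proof}
For $M=\infty$ this is Farkas' lemma. For $M<\infty$, let $\lambda$ range over probability vectors. The minimax theorem gives
\[
\max_{|h|\leq M}\min_\lambda\sum_i\lambda_i\bigl(\langle h,w_i\rangle-b_i\bigr)
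=\min_\lambda\Bigl(M\Bigl\|\sum_i\lambda_iw_i\Bigr\|-\sum_i\lambda_ib_i\Bigr)\geq0.
\]
Any maximizer $h$ solves the system.
\end{proof}

\section{Correlated Signals}
\label{sec:correlated}

\subsection{The Representation Theorem}

\begin{definition}[Rich domains]
A domain $\U$ is \emph{rich} if $x\cdot u$ and $u\cdot y$ belong to its cone for every $u\in\U$ and all nonnegative matrices $x$ and $y$.
\end{definition}

Every nonnegative matrix is a diagonal matrix followed by a garbling. Richness is therefore closure under garbling and under passing to a piece of a splitting. The set $\U_{\mathrm{all}}$ of all information structures is rich, and so are the following smaller domains.

\begin{example}[Dependent components]
\label{ex:components}
Let $K=K_1\times K_2$, and fix any distribution $\pi$ on $K$. Let $\U_\pi$ consist of the information structures of the form
\[
u\bigl((k_1,k_2),c,d\bigr)=\pi(k_1,k_2)\,p(k_1,c)\,q(k_2,d),
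\qquad p,q\geq0.
\]
These arise when each player observes an experiment about one component, possibly after conditioning on a message from each player. The domain is rich because $x$ changes only $p$ and $y$ changes only $q$.

A product distribution $\pi$ gives the independent model. If $\pi$ has full support, one can return to that model by absorbing $\pi$ into the payoffs. When $\pi$ has zeros this device does not yield a characterization, since it would require a game whose payoffs vanish off the support. An important case is $K_1=K_2$ with $\pi$ concentrated on the diagonal. The players then receive conditionally independent signals about the same state.
\end{example}

\begin{definition}[Axioms]
\label{def:axioms}
Let $V$ be defined on a rich domain, and let $u,u'$ range over its cone.
\begin{enumerate}
\item $V$ is \emph{monotone} if $V(x\cdot u)\leq V(u)\leq V(u\cdot y)$ for all garblings $x,y$.
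\item $V$ is \emph{concave--convex} if $V(u)\geq\sum_iV(u_i)$ for every splitting of $u$ for player~1, and $V(u)\leq\sum_iV(u_i)$ for every splitting of $u$ for player~2.
\item $V$ is \emph{$M$-Lipschitz} if $|V(u)-V(u')|\leq M\|u-u'\|$ whenever $u$ and $u'$ have the same signal sets.
\end{enumerate}
\end{definition}

The third condition is empty when $M=\infty$.

\begin{theorem}[Representation]
\label{thm:main}
Let $\U$ be rich, $V:\U\to\R$, and $M\in[0,\infty]$. The following are equivalent:
\begin{enumerate}
\item Some game with bound $M$ represents $V$.
\item $V$ is monotone, concave--convex, and $M$-Lipschitz.
\end{enumerate}
The game can be chosen so that both players have pure optimal strategies at every $u\in\U$. On each finite subset of $\U$, a finite game with bound $M$ represents $V$.
\end{theorem}

Lemma~\ref{lem:elementary} shows at once that (i) implies (ii). The converse takes two steps. We first show how to assemble a game from a consistent system of prices on signals. We then obtain such prices from the axioms.

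\subsection{From Prices to a Game}

A \emph{price system} for $V:\U\to\R$ assigns to each $u\in\U$ vectors $\alpha_u\in\R^{C_u}$ and $\beta_u\in\R^{D_u}$ with
\begin{equation}
\sum_c\alpha_u(c)=V(u)=\sum_d\beta_u(d).
\label{eq:totals}
\end{equation}
For nonnegative matrices $x$ and $y$ with rows indexed by $C_u$ and $D_u$, put
\[
\alpha_u[x]=\sum_{c,c'}\alpha_u(c)\,x(c,c'),
\qquad
\beta_u[y]=\sum_{d,d'}\beta_u(d)\,y(d,d').
\]

\begin{lemma}[Assembling a game]
\label{lem:assemble}
Let $\U$ be any domain and $M\in[0,\infty]$. Suppose that $V$ has a price system such that
\begin{equation}
\beta_u[y]-\alpha_v[x]\leq M\,\|u\cdot y-x\cdot v\|
\label{eq:consistent}
\end{equation}
for all $u,v\in\U$, $y\in\R_+^{D_u\times D_v}$, and $x\in\R_+^{C_v\times C_u}$. Then $V$ is represented by a game with bound $M$ and action sets
\begin{equation}
I=\{(u,c)\mid u\in\U,\ c\in C_u\},
\qquad
J=\{(u,d)\mid u\in\U,\ d\in D_u\}.
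\label{eq:actions}
\end{equation}
At each $u\in\U$, the truthful strategies $c\mapsto(u,c)$ and $d\mapsto(u,d)$ are optimal.
\end{lemma}

\begin{proof}
Fix $u,v\in\U$, possibly equal. We seek $h_{uv}:K\times C_u\times D_v\to\R$ with $|h_{uv}|\leq M$ and
\begin{align}
\sum_{k,c}u(k,c,d)\,h_{uv}(k,c,d')&\geq\beta_u(d)
&&\text{for all }d\in D_u,\ d'\in D_v,\label{eq:block1}\\
\sum_{k,d'}v(k,c',d')\,h_{uv}(k,c,d')&\leq\alpha_v(c')
&&\text{for all }c'\in C_v,\ c\in C_u.\label{eq:block2}
\end{align}
Give the inequalities \eqref{eq:block1} nonnegative multipliers $y(d,d')$. Reverse the signs in \eqref{eq:block2} and give those inequalities nonnegative multipliers $x(c',c)$. The combined coefficient vector of $h_{uv}$ is $u\cdot y-x\cdot v$, and the combined right side is $\beta_u[y]-\alpha_v[x]$. By \eqref{eq:consistent} and Lemma~\ref{lem:farkas}, a solution exists. Choose one for every ordered pair, and set
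\[
g\bigl(k,(u,c),(v,d')\bigr)=h_{uv}(k,c,d').
\]

Suppose that the structure is $u$ and player~1 is truthful. If player~2 chooses $(v,d')$ after signal $d$, the contribution of that signal to the payoff is the left side of \eqref{eq:block1}. It is at least $\beta_u(d)$, whichever action he chooses. Summing over $d$ shows that player~1 guarantees $V(u)$.

Suppose that the structure is $v$ and player~2 is truthful. If player~1 chooses $(u,c)$ after signal $c'$, the contribution of that signal is the left side of \eqref{eq:block2}. Summing over $c'$ shows that player~2 holds the payoff to at most $V(v)$. Both guarantees apply at every structure in $\U$, which proves the lemma.
\end{proof}

\begin{lemma}[Supporting prices]
\label{lem:prices}
Let $V$ be monotone and concave--convex on a rich domain $\U$. Then $V$ has a price system such that
\[
V(x\cdot u)\leq\alpha_u[x]
\quad\text{and}\quad
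V(u\cdot y)\geq\beta_u[y]
\]
for every $u\in\U$ and all nonnegative matrices $x,y$.
\end{lemma}

\begin{proof}
Fix $u$ and define $f(a)=V(\diag(a)\cdot u)$ for $a\in\R_+^{C_u}$. This function is finite and positively homogeneous. The arrays $\diag(a)\cdot u$ and $\diag(a')\cdot u$ form a splitting of $\diag(a+a')\cdot u$ for player~1. The weights are $a/(a+a')$ and $a'/(a+a')$, with $0/0$ read as $1/2$. Hence $f(a+a')\geq f(a)+f(a')$, and $f$ is concave.

Since $\one$ is interior to the orthant, $f$ has a supergradient $\alpha_u$ there:
\[
f(a)\leq f(\one)+\langle\alpha_u,a-\one\rangle
\quad\text{for all }a\geq0.
\]
Taking $a=0$ and $a=2\cdot\one$ gives $\langle\alpha_u,\one\rangle=f(\one)=V(u)$. Therefore $f(a)\leq\langle\alpha_u,a\rangle$ for all $a\geq0$.

Now let $x\geq0$ have vector of row sums $a$. Normalize its nonzero rows, and replace its zero rows by arbitrary probability vectors. The result is a garbling $\hat x$ with $x\cdot u=\hat x\cdot(\diag(a)\cdot u)$. By monotonicity,
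\[
V(x\cdot u)\leq f(a)\leq\langle\alpha_u,a\rangle=\alpha_u[x].
\]
For player~2, the function $b\mapsto V(u\cdot\diag(b))$ is convex and positively homogeneous. Let $\beta_u$ be a subgradient at $\one$ and reverse the inequalities.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (ii), and take the prices of Lemma~\ref{lem:prices}. Let $u,v,x,y$ be as in \eqref{eq:consistent}. The arrays $u\cdot y$ and $x\cdot v$ lie in the cone of $\U$, and both have signal sets $C_u$ and $D_v$. Thus
\[
\beta_u[y]-\alpha_v[x]\leq V(u\cdot y)-V(x\cdot v)\leq M\,\|u\cdot y-x\cdot v\|.
\]
Lemma~\ref{lem:assemble} gives (i), with pure optimal strategies. Applying the same lemma to a finite subset of $\U$ gives the last assertion.
\end{proof}

On the largest domain, concavity--convexity can be replaced by an equality. Call $V:\U_{\mathrm{all}}\to\R$ \emph{affine} if $V(\bigoplus_iu_i)=\sum_iV(u_i)$ for all arrays $u_1,\ldots,u_r$. This says that a public lottery over structures is worth its expected value.

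\begin{corollary}[All information structures]
\label{cor:all}
A function $V:\U_{\mathrm{all}}\to\R$ is represented by a game with bound $M\in[0,\infty]$ if and only if it is monotone, affine, and $M$-Lipschitz. The game can be chosen to have pure optimal strategies at every structure.
\end{corollary}

\begin{proof}
Necessity is Lemma~\ref{lem:elementary}. For sufficiency, we check that $V$ is concave--convex. Let $u_i=\diag(a_i)\cdot u$ be a splitting for player~1. Let $x$ be the garbling that sends $c$ to $(i,c)$ with probability $a_i(c)$, and let $y$ be the garbling that erases player~2's tag. Then $(\bigoplus_iu_i)\cdot y=x\cdot u$, so
\[
\sum_iV(u_i)=V\Bigl(\bigoplus_iu_i\Bigr)\leq V(x\cdot u)\leq V(u).
\]
The argument for player~2 is symmetric. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{Domains That Are Not Rich}

An analyst may know the value at only a few structures, or only at structures with one given prior. Tagged sums then supply the missing comparisons. For a nonempty finite $F\subseteq\U$ and weights $\xi\in\R_+^F$, let $u_\xi=\bigoplus_{u\in F}\xi(u)\,u$. For arrays $w$ and $w'$, let
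\[
\delta(w,w')=\min_{x,y}\|w\cdot y-x\cdot w'\|,
\]
where $y$ ranges over garblings from $D_w$ to $D_{w'}$ and $x$ over garblings from $C_{w'}$ to $C_w$. This is the directed distance of \citet{GPR2022}. Its vanishing is the criterion of \citet{Peski2008} for $w'$ to be better than $w$ for player~1.

\begin{theorem}[Arbitrary domains]
\label{thm:data}
Let $V:\U\to\R$ and $M\in[0,\infty]$. Assume that $\U$ is finite or that $M<\infty$. The following are equivalent:
\begin{enumerate}
\item Some game with bound $M$ represents $V$.
\item For every nonempty finite $F\subseteq\U$ and all $\xi,\eta\in\R_+^F$,
\[
\sum_{u\in F}\bigl(\xi(u)-\eta(u)\bigr)V(u)\leq M\,\delta(u_\xi,u_\eta).
\]
\end{enumerate}
The game can be taken to have the action sets \eqref{eq:actions}, with truthful strategies optimal. In particular, it can be taken finite when $\U$ is finite.
\end{theorem}

The proof is in Appendix~\ref{app:data}. For finite $\U$, the theorem also gives a practical test. In a game where truthful strategies are optimal, the contributions of the individual signals to the equilibrium payoff satisfy \eqref{eq:totals}, \eqref{eq:block1}, and \eqref{eq:block2}. Conversely, any solution of these conditions represents $V$. They form a linear system in $(\alpha,\beta,h)$ whose size is polynomial in that of the data. With rational data, one can therefore decide in polynomial time whether a representing game exists, and construct one if it does.

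\section{Partitions}
\label{sec:partitions}

\subsection{Local Values}

Fix a prior $\pi$ with full support on $K$. Player~1 observes the cell $P(k)$ of a partition $P$, and player~2 observes the cell $Q(k)$ of a partition $Q$. The associated structure is
\[
u_{P,Q}(k,A,B)=\pi(k)\,\one\{k\in A\cap B\},
\qquad A\in P,\ B\in Q.
\]
We write $V(P,Q)$ for $V(u_{P,Q})$. In this section, $V$ is \emph{monotone} if it weakly rises when $P$ is refined and weakly falls when $Q$ is refined.

An event is \emph{$P$-measurable} if it is a union of cells of $P$. It is \emph{public} if it is both $P$-measurable and $Q$-measurable. The minimal nonempty public events are the \emph{components} of $(P,Q)$. Let $S$ be the partition into singletons. For any event $E$, let $P^E$ consist of the nonempty sets $A\cap E$ with $A\in P$, together with the singletons outside $E$. Define the \emph{local value}
\[
\ell(E;P,Q)=V(P^E,Q^E)-V(S,S).
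\]
It measures the effect of the players' ignorance within $E$ when every state outside $E$ is announced. Local values are computed from $V$ alone. They vanish when $|E|\leq1$, and $\ell(K;P,Q)=V(P,Q)-V(S,S)$.

\subsection{Why Monotonicity and Additivity Are Not Enough}

Play on one component has no effect on play on another. This suggests calling $V$ \emph{additive} if
\[
\ell(K;P,Q)=\sum_{E\text{ a component of }(P,Q)}\ell(E;P,Q)
\quad\text{for all }P,Q.
\]
Additivity is the only restriction when the players share a partition, and monotonicity is the only restriction when one player is uninformed \citep{LR2006}. The two together do not suffice in general.

\begin{example}[Three states]
\label{ex:three}
Let $K=\{1,2,3\}$. Set $V(P,Q)=0$ if $Q=S$ and $V(P,Q)=1$ otherwise. This function is monotone. It is additive because at most one component can contain more than one state. Take $P=S$ and $Q=\{K\}$. Every two-state event has local value one, so
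\[
\ell(K;P,Q)=1<\frac32=\sum_{|E|=2}\frac12\,\ell(E;P,Q).
\]
The next theorem shows that a value function satisfies the opposite weak inequality.
\end{example}

\subsection{The Characterization}

Nonnegative weights $\lambda_E$ on the nonempty $P$-measurable events are \emph{$P$-balanced} if $\sum_{E\ni k}\lambda_E=1$ for every state $k$. They describe a random message that a player with partition $P$ can send: in state $k$, name the event $E\ni k$ with probability $\lambda_E$.

\begin{definition}[Balancedness]
The function $V$ is \emph{balanced} if, for all $P$ and $Q$, all $P$-balanced weights $\lambda$, and all $Q$-balanced weights $\mu$,
\begin{equation}
\sum_E\lambda_E\,\ell(E;P,Q)\ \leq\ \ell(K;P,Q)\ \leq\ \sum_E\mu_E\,\ell(E;P,Q).
\label{eq:balanced}
\end{equation}
\end{definition}

Unit weights on the components are balanced for both players. A balanced function is therefore additive.

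\begin{theorem}[Two-sided partitional information]
\label{thm:partitions}
Let $V$ be a real function on pairs of partitions of $K$. The following are equivalent:
\begin{enumerate}
\item Some finite game represents $V$.
\item $V$ is monotone and balanced.
\end{enumerate}
In particular, the set of value functions is the same for every full-support prior.
\end{theorem}

The main step is to understand condition \eqref{eq:consistent} for partitions. Let $s=(P,Q)$ and $t=(P',Q')$. Say that an event $E$ \emph{links $s$ to $t$} if it is both $Q$-measurable and $P'$-measurable, $(P')^E$ refines $P^E$, and $Q^E$ refines $(Q')^E$. On such an event, $t$ is more favorable to player~1 than $s$ is. Given prices on the cells of a partition, the price of a measurable event is the sum of the prices of its cells.

\begin{lemma}[Prices for partitions]
\label{lem:link}
Let $V$ be defined on any nonempty set of pairs of partitions. Suppose that $V$ has a price system with $\beta_s(E)\leq\alpha_t(E)$ whenever $E$ links $s$ to $t$. Then a finite game represents $V$.
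\end{lemma}

\begin{proof}
We verify \eqref{eq:consistent} with $M=\infty$. Only the case $u_s\cdot y=x\cdot u_t$ needs attention. Since $\pi$ has full support, this equality says that
\[
\one\{A=P(k)\}\,y\bigl(Q(k),B'\bigr)=x\bigl(P'(k),A\bigr)\,\one\{B'=Q'(k)\}
\]
for all $k\in K$, $A\in P$, and $B'\in Q'$. Fix $k$ and view each side as a matrix indexed by $(A,B')$. The left side vanishes outside row $P(k)$, and the right side vanishes outside column $Q'(k)$. Both therefore vanish except at $(P(k),Q'(k))$. Call their common entry there $z(k)$. Then
\begin{equation}
y\bigl(Q(k),B'\bigr)=z(k)\,\one\{B'=Q'(k)\},
\qquad
x\bigl(P'(k),A\bigr)=z(k)\,\one\{A=P(k)\}.
\label{eq:rows}
\end{equation}

By \eqref{eq:rows}, $z(k)$ is the sum of row $Q(k)$ of $y$ and also the sum of row $P'(k)$ of $x$. Hence $z$ is constant on the cells of $Q$ and on the cells of $P'$. Moreover, where $z(k)>0$, the cell $Q(k)$ determines $Q'(k)$ and the cell $P'(k)$ determines $P(k)$. It follows that $E_r=\{k\mid z(k)>r\}$ links $s$ to $t$ for every $r\geq0$. Therefore
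\[
\beta_s[y]=\int_0^\infty\beta_s(E_r)\,dr\leq\int_0^\infty\alpha_t(E_r)\,dr=\alpha_t[x].
\]
Lemma~\ref{lem:assemble} supplies a game, which is finite because the domain is finite.
\end{proof}

We use the theorem of \citet{Bondareva1963} and \citet{Shapley1967} in the following form. Let $f$ be a real function on the $P$-measurable events, with $f(\emptyset)=0$. If $\sum_E\lambda_Ef(E)\leq f(K)$ for all $P$-balanced $\lambda$, then some $\alpha\in\R^P$ satisfies $\alpha(K)=f(K)$ and $\alpha(E)\geq f(E)$ for every $P$-measurable $E$.

\begin{proof}[Proof of Theorem~\ref{thm:partitions}]
Suppose that a finite game $g$ represents $V$. Coarsening a partition is a garbling, so $V$ is monotone. Let $e(k)$ be $\pi(k)$ times the value of the matrix game $g(k,\cdot,\cdot)$, and put $e(E)=\sum_{k\in E}e(k)$. Fix $(P,Q)$, and let $u^E$ be the array that agrees with $u_{P,Q}$ at states in $E$ and vanishes elsewhere. Under $(P^E,Q^E)$, the event $E$ and the singletons outside it are public. Lemma~\ref{lem:elementary}(iii) gives $V(P^E,Q^E)=\val(u^E,g)+e(K\setminus E)$ and $V(S,S)=e(K)$. Thus
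\[
\ell(E;P,Q)=\val(u^E,g)-e(E).
\]
If $\lambda$ is $P$-balanced, the arrays $\lambda_Eu^E$ form a splitting of $u_{P,Q}$ for player~1, and $\sum_E\lambda_Ee(E)=e(K)$. The first inequality in \eqref{eq:balanced} now follows from Lemma~\ref{lem:elementary}(ii). The second follows in the same way from a splitting for player~2.

Conversely, let $V$ be monotone and balanced. Adding a constant to all payoffs adds it to all values, so we may assume that $V(S,S)=0$. For $s=(P,Q)$, apply the Bondareva--Shapley theorem to $\ell(\cdot\,;s)$ on the $P$-measurable events and to $-\ell(\cdot\,;s)$ on the $Q$-measurable events. We obtain prices with $\alpha_s(K)=\beta_s(K)=V(s)$ and
\[
\alpha_s(E)\geq\ell(E;s)\ \text{ for $P$-measurable }E,
\qquad
\beta_s(E)\leq\ell(E;s)\ \text{ for $Q$-measurable }E.
\]
If $E$ links $s$ to $t$, monotonicity gives the middle inequality in
\[
\beta_s(E)\leq\ell(E;s)\leq\ell(E;t)\leq\alpha_t(E).
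\]
Lemma~\ref{lem:link} completes the proof.
\end{proof}

Lemma~\ref{lem:link} also explains the two cases known before. If player~2 is always uninformed, the only possible nonempty link is $K$, and monotonicity is enough. If the players always share a partition, links are unions of common cells. Any function of the form $\sum_{A\in P}f(A)$ is then represented, using the prices $f(A)$.

Balancedness is a family of inequalities, and one may ask whether they conceal further equalities. They do not. Write $H(P)=-\sum_{A\in P}\pi(A)\log\pi(A)$.

\begin{corollary}[Additivity is the only equality restriction]
\label{cor:entropy}
For a real function $V$ on pairs of partitions, the following are equivalent:
\begin{enumerate}
\item $V$ is additive.
\item For all sufficiently large $T$, a finite game represents $V(P,Q)+T\bigl(H(P)-H(Q)\bigr)$.
\item $V$ is the difference of the value functions of two finite games.
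\end{enumerate}
\end{corollary}

The proof is in Appendix~\ref{app:entropy}.

\section{Finite Games}
\label{sec:finite}

We return to $\U_{\mathrm{all}}$. Corollary~\ref{cor:all} uses a separate set of actions for each structure. We now ask when the same finitely many actions can serve all structures, exactly or approximately.

\subsection{How Many Signals Does a Player Need?}

\begin{definition}[Sufficient numbers of signals]
Let $m,n$ be positive integers and $\varepsilon\geq0$. We say that \emph{$(m,n)$ signals suffice for $V$ up to $\varepsilon$} if, for each $u\in\U_{\mathrm{all}}$, there are a garbling $x$ into $m$ signals and a garbling $y$ into $n$ signals with
\[
V(x\cdot u)\geq V(u)-\varepsilon
\quad\text{and}\quad
V(u\cdot y)\leq V(u)+\varepsilon.
\]
When $\varepsilon=0$ we say that \emph{$(m,n)$ signals suffice}.
\end{definition}

The garblings may depend on $u$ in any way. The definition does not require a compressed signal to have the same meaning in different structures. Compressing a tagged mixture provides that common meaning, because one garbling must then handle every structure in the mixture.

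Let $G=[-M,M]^{K\times m\times n}$ be the compact set of $m\times n$ games with bound $M<\infty$. For each information structure $u$, the map $h\mapsto\val(u,h)$ is $1$-Lipschitz on $G$ in the maximum norm.

\begin{lemma}[A common subgame]
\label{lem:subgame}
Let $V:\U_{\mathrm{all}}\to\R$ be monotone, affine, and $M$-Lipschitz, with $M<\infty$. Suppose that $(m,n)$ signals suffice up to $\varepsilon$. For every finitely supported lottery $\xi$ over $\U_{\mathrm{all}}$, some $h\in G$ satisfies
\[
\sum_u\xi(u)\,\bigl|\val(u,h)-V(u)\bigr|\leq2\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $g$ be the game from Corollary~\ref{cor:all}, and let $w=u_\xi$ be the tagged mixture over the support of $\xi$. Choose a garbling $x$ into $m$ signals with $V(x\cdot w)\geq V(w)-\varepsilon$. Player~1 has a pure optimal strategy in $g$ at $x\cdot w$. It uses a set $I_0$ of at most $m$ actions. Composing it with $x$ gives a strategy $\sigma$ at $w$ that uses only $I_0$ and guarantees $V(w)-\varepsilon$.

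Let $\sigma_u$ be the restriction of $\sigma$ to the signals with tag $u$, and put $a_u=\inf_\tau\gamma_u(\sigma_u,\tau)$. Then $a_u\leq V(u)$. Player~2 observes the tag and can respond to each $\sigma_u$ separately. Together with affinity, this gives
\[
\sum_u\xi(u)\,a_u=\inf_\tau\gamma_w(\sigma,\tau)\geq\sum_u\xi(u)V(u)-\varepsilon.
\]
Symmetrically, there are a set $J_0$ of at most $n$ actions and strategies $\tau_u$ using only $J_0$ such that the numbers $b_u=\sup_{\sigma'}\gamma_u(\sigma',\tau_u)$ satisfy
\[
b_u\geq V(u),
\qquad
\sum_u\xi(u)\,b_u\leq\sum_u\xi(u)V(u)+\varepsilon.
\]

Let $h$ be the restriction of $g$ to $I_0\times J_0$, with actions duplicated if necessary so that $h\in G$. Both $\sigma_u$ and $\tau_u$ are available in $h$. Hence $\val(u,h)$ lies in $[a_u,b_u]$, as does $V(u)$. The sum in the statement is therefore at most $\sum_u\xi(u)(b_u-a_u)\leq2\varepsilon$.
\end{proof}

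\begin{theorem}[Value functions of finite games]
\label{thm:finite}
Let $V:\U_{\mathrm{all}}\to\R$ and $M<\infty$. The following are equivalent:
\begin{enumerate}
\item Some $m\times n$ game with bound $M$ represents $V$.
\item $V$ is monotone, affine, and $M$-Lipschitz, and $(m,n)$ signals suffice for $V$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). The first three properties follow from Lemma~\ref{lem:elementary}. An optimal strategy of player~1 at $u$ is a garbling $x$ into her $m$ actions. At $x\cdot u$ she guarantees $V(u)$ by playing the action named by her signal, so $V(x\cdot u)\geq V(u)$. The argument for player~2 is the same.

Assume (ii). For each structure $u$, the set $G_u=\{h\in G\mid\val(u,h)=V(u)\}$ is closed. Given finitely many structures, apply Lemma~\ref{lem:subgame} to the uniform lottery over them, with $\varepsilon=0$. It shows that the corresponding sets $G_u$ have a common point. Since $G$ is compact, some $h$ belongs to every $G_u$.
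\end{proof}

The conditions on $m$, $n$, and $M$ in (ii) are separate. Among the finite games with a given value function, one game therefore minimizes the number of actions of player~1, the number of actions of player~2, and the payoff bound simultaneously.

\begin{example}[The role of the Lipschitz condition]
Let $K=\{0,1\}$, and let $V(u)$ be the probability that player~1 is certain that the state is $0$. This function is monotone and affine. Also, $(2,1)$ signals suffice, since player~1 need only be told whether she is certain. But $V$ jumps when a fully revealing signal is perturbed by arbitrarily little noise. It is thus the value function of a game, by Corollary~\ref{cor:all}, but of no game with bounded payoffs.
\end{example}

\subsection{Uniform Approximation}

When $\varepsilon>0$, Lemma~\ref{lem:subgame} controls only an average error, and the game depends on the averaging weights. To obtain a uniform bound we use the following statement from \citet[Lemma~6]{Wang2026}, a form of the minimax theorem of \citet{Fan1953}.

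\begin{lemma}[Uniformization]
\label{lem:uniform}
Let $X$ be a nonempty compact convex set in a topological vector space. Let $\mathcal F$ be a nonempty convex set of continuous affine functions from $X$ to $\R$. If each $f\in\mathcal F$ has minimum at most $c$, then there is one point of $X$ at which every $f\in\mathcal F$ is at most $c$.
\end{lemma}

\begin{theorem}[Limits of finite games]
\label{thm:limits}
Let $V:\U_{\mathrm{all}}\to\R$ and $M<\infty$. The following are equivalent:
\begin{enumerate}
\item $V$ is a uniform limit on $\U_{\mathrm{all}}$ of value functions of finite games with bound $M$.
\item $V$ is monotone, affine, and $M$-Lipschitz, and for each $\varepsilon>0$ there are $m,n$ such that $(m,n)$ signals suffice for $V$ up to $\varepsilon$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i). The first three properties pass to limits. If the value function of an $m\times n$ game is everywhere within $\varepsilon/2$ of $V$, Theorem~\ref{thm:finite} shows that $(m,n)$ signals suffice for $V$ up to $\varepsilon$.

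Assume (ii). Fix $\varepsilon>0$ and corresponding $m,n$. Let $X$ be the set of Borel probability measures on $G$ with the weak topology. For each finitely supported lottery $\xi$ over $\U_{\mathrm{all}}$, define
\[
f_\xi(\nu)=\sum_u\xi(u)\int_G\bigl|\val(u,h)-V(u)\bigr|\,\nu(dh),
\qquad\nu\in X.
\]
These functions are continuous and affine, and they form a convex set. By Lemma~\ref{lem:subgame}, each is at most $2\varepsilon$ at some point mass. Lemma~\ref{lem:uniform} gives one measure $\nu$ such that
\[
\int_G\bigl|\val(u,h)-V(u)\bigr|\,\nu(dh)\leq2\varepsilon
\quad\text{for every }u\in\U_{\mathrm{all}}.
\]
Partition $G$ into finitely many nonempty Borel sets of diameter at most $\varepsilon$ in the maximum norm. Choose a game $h_i$ in each, and let $\theta_i$ be the $\nu$-measure of that set. Then
\[
\Bigl|\sum_i\theta_i\val(u,h_i)-V(u)\Bigr|\leq3\varepsilon
\quad\text{for every }u\in\U_{\mathrm{all}}.
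\]
By Lemma~\ref{lem:elementary}(v), the sum is the value of $\bigoplus_i\theta_ih_i$, a finite game with bound $M$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Correlation lets a player's signal reveal what her opponent knows, but it adds no new kind of restriction on the value of information. On any rich domain, zero-sum play implies that a player cannot gain from losing information or from disclosing it, and it implies nothing else. A modeler whose reduced-form payoff has these two properties may treat it as the value of a game.

Restricting the domain changes how the two properties can be observed. With partitions, random disclosure is not itself an admissible information structure. It still constrains the admissible ones, through the balancedness inequalities. When the value is known at every structure, it reveals the smallest stakes and the smallest action sets with which a finite game can generate it.

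\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:elementary}}
\label{app:elementary}

For (i), a strategy of player~1 at $x\cdot u$, composed with $x$, is a strategy at $u$ with the same payoff against every $\tau$. Passing from $u$ to $x\cdot u$ thus restricts the set over which the supremum is taken. Likewise, passing from $u$ to $u\cdot y$ restricts the set over which the infimum is taken.

For (ii), let $u_i=\diag(a_i)\cdot u$, and let $\sigma_i$ be any strategy at $u_i$. Put $\sigma(\cdot\mid c)=\sum_ia_i(c)\,\sigma_i(\cdot\mid c)$. For every $\tau$,
\[
\gamma_u(\sigma,\tau)=\sum_i\gamma_{u_i}(\sigma_i,\tau)\geq\sum_i\inf_{\tau'}\gamma_{u_i}(\sigma_i,\tau').
\]
Take the infimum over $\tau$ and then the supremum over the $\sigma_i$. Exchanging the players gives the statement about upper values.

For (iii), a strategy at a tagged sum is a list of strategies, one for each tag, and the payoff is $\sum_i\gamma_{u_i}(\sigma_i,\tau_i)$. Both optimizations separate across tags.

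For (iv), $|\gamma_u(\sigma,\tau)-\gamma_{u'}(\sigma,\tau)|\leq M\|u-u'\|$ for all $\sigma$ and $\tau$.

For (v), let a player use an optimal strategy for each $g_i$, randomizing independently across $i$. The expected payoff from $g_i$ depends only on the $i$th marginals of the two strategies. Each player therefore guarantees $\sum_i\theta_i\val(u,g_i)$.\qed

\subsection{Proof of Theorem~\ref{thm:data}}
\label{app:data}

Suppose that a game with bound $M$ represents $V$, and let $x,y$ attain $\delta(u_\xi,u_\eta)$. Lemma~\ref{lem:elementary}(i) and (iii) give
\[
\sum_u\xi(u)V(u)\leq\lval(u_\xi\cdot y),
\qquad
\lval(x\cdot u_\eta)\leq\sum_u\eta(u)V(u).
\]
For $M<\infty$, Lemma~\ref{lem:elementary}(iv) now yields (ii). For $M=\infty$, only the case $\delta(u_\xi,u_\eta)=0$ matters. Then $u_\xi\cdot y=x\cdot u_\eta$, and (ii) follows again.

Conversely, assume (ii), and take the action sets $I,J$ in \eqref{eq:actions}. For $u\in\U$ and a map $\tau:D_u\to J$, let $u^\tau$ be the distribution of $(k,(u,c),\tau(d))$ when $(k,c,d)$ has distribution $u$. For a map $\sigma:C_u\to I$, let ${}^\sigma u$ be the distribution of $(k,\sigma(c),(u,d))$. The truthful strategies guarantee $V$ for both players exactly when
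\begin{equation}
\langle g,u^\tau\rangle\geq V(u)
\quad\text{and}\quad
\langle g,{}^\sigma u\rangle\leq V(u)
\quad\text{for all }u,\sigma,\tau.
\label{eq:truthful}
\end{equation}

First let $\U$ be finite, so that \eqref{eq:truthful} is a finite system. Give its two families of inequalities nonnegative multipliers $a(u,\tau)$ and $b(u,\sigma)$. Put $\xi(u)=\sum_\tau a(u,\tau)$ and $\eta(u)=\sum_\sigma b(u,\sigma)$. The arrays $u_\xi$ and $u_\eta$ have signal sets $I$ and $J$. Define a garbling $y$ as follows: after signal $(u,d)$, draw $\tau$ with probability $a(u,\tau)/\xi(u)$ and report $\tau(d)$. Rows with $\xi(u)=0$ are arbitrary. Define $x$ from $b$ in the same way. Then
\[
\sum_{u,\tau}a(u,\tau)\,u^\tau=u_\xi\cdot y,
\qquad
\sum_{u,\sigma}b(u,\sigma)\,{}^\sigma u=x\cdot u_\eta.
\]
The hypothesis of Lemma~\ref{lem:farkas} for these multipliers reads
\[
\sum_u\bigl(\xi(u)-\eta(u)\bigr)V(u)\leq M\,\|u_\xi\cdot y-x\cdot u_\eta\|,
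\]
and it follows from (ii). Hence \eqref{eq:truthful} has a solution with bound $M$.

Now let $\U$ be arbitrary and $M<\infty$. Each inequality in \eqref{eq:truthful} involves finitely many coordinates of $g$, so it defines a closed subset of the compact product space $[-M,M]^{K\times I\times J}$. Any finite collection of these inequalities mentions only finitely many structures. It is solvable by the preceding paragraph, with the remaining coordinates set to zero. By compactness, the whole system is solvable.\qed

\subsection{Proof of Corollary~\ref{cor:entropy}}
\label{app:entropy}

Let $W(P,Q)=H(P)-H(Q)$ and $\varphi(r)=-r\log r$, with $\varphi(0)=0$. Since $\pi$ has full support, $W$ strictly rises when $P$ is strictly refined and strictly falls when $Q$ is strictly refined. Its local values are
\[
\ell_W(E;P,Q)=\sum_{A\in P}\varphi\bigl(\pi(A\cap E)\bigr)-\sum_{B\in Q}\varphi\bigl(\pi(B\cap E)\bigr).
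\]
Let $\lambda$ be $P$-balanced. For $A\in P$ we have $\sum_E\lambda_E\varphi(\pi(A\cap E))=\varphi(\pi(A))$. For $B\in Q$,
\[
\sum_E\lambda_E\,\varphi\bigl(\pi(B\cap E)\bigr)\geq-\sum_E\lambda_E\,\pi(B\cap E)\log\pi(B)=\varphi\bigl(\pi(B)\bigr).
\]
Equality holds only if every $E$ with $\lambda_E>0$ contains $B$ or is disjoint from it. Thus $W$ satisfies the first inequality in \eqref{eq:balanced}, and does so strictly unless $\lambda$ is supported on public events. The second inequality is symmetric. By Theorem~\ref{thm:partitions}, a finite game represents $W$.

Assume (i). If $E$ is public, additivity at $(P^E,Q^E)$ shows that $\ell(E;P,Q)$ is the sum of the local values of the components contained in $E$. So $V$ satisfies each inequality in \eqref{eq:balanced} with equality when the weights are supported on public events. The balanced weights for a partition form a polytope, and it is enough to check \eqref{eq:balanced} at its vertices. Monotonicity and balancedness thus reduce to finitely many linear inequalities. Each is either strict for $W$ or an equality for both $V$ and $W$. All of them hold for $V+TW$ when $T$ is large, and Theorem~\ref{thm:partitions} gives (ii).

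Statement (ii) implies (iii) because $V=(V+TW)-TW$. Finally, (iii) implies (i) because value functions of finite games are additive and additivity is a linear condition.\qed

\end{document}
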